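\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Man}{\mathbf{Man}}
\newcommand{\per}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Operations on differential forms\\ that commute with diffeomorphisms}
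\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study maps between differential forms on a fixed connected manifold that commute with diffeomorphisms. We prove that every local map of this kind is a polynomial in the forms and their differentials, with coefficients depending smoothly on the forms of degree zero. No regularity or continuity is assumed. This strengthens a theorem of Navarro and Sancho \cite{NS}.

We then remove locality. On a non-compact manifold, every continuous such map is a polynomial. On a compact manifold of dimension at least two, every regular such map is a polynomial whose coefficients are functions of integrals of polynomials.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a connected manifold of dimension $n$. From differential forms $\omega_1,\dots,\omega_k$ on $X$ one can build new ones by differentiating, by multiplying and, if $X$ is compact and oriented, by integrating. The purpose of this paper is to show, under weak hypotheses, that every construction compatible with the diffeomorphisms of $X$ comes from these three.

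Specifically, consider a map of sets
$$P\colon\Omega^{p_1}(X)\oplus\dots\oplus\Omega^{p_k}(X)\longrightarrow\Omega^q(X)\qquad(0\le p_i,q\le n)$$
that commutes with the diffeomorphisms produced by compactly supported isotopies. Call $P$ \emph{local} if $P(\omega)(x)$ depends only on the germ of $\omega=(\omega_1,\dots,\omega_k)$ at $x$, and \emph{regular} if it takes smooth families to smooth families. By a \emph{polynomial} $\bP[\omega]$ we mean a sum of exterior products of the $\omega_i$ and the $\D\omega_i$, whose coefficients are smooth functions of those $\omega_i$ that have degree zero. We prove:
\begin{itemize}
\item[--] If $P$ is local, it is a polynomial (Theorem \ref{local}).
\item[--] If $X$ is not compact and $P$ is continuous, or regular, it is a polynomial (Theorem \ref{open}).
\item[--] If $X$ is compact, $n\ge2$ and $P$ is regular, then $P(\omega)$ is a polynomial whose coefficients depend on the integrals $\int_X\bQ[\omega]$ of the polynomials of degree $n$, and on nothing else (Theorem \ref{compact}). If $X$ is not orientable, no integrals occur.
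\end{itemize}
When all the $p_i$ are positive, finitely many integrals suffice, and the last statement becomes (Theorem \ref{positive})
$$P(\omega)=\sum_a\Phi_a\Big(\int_X\bQ_1[\omega],\dots,\int_X\bQ_\ell[\omega]\Big)\,\bM_a[\omega]\ ,$$
where the $\bM_a$ are the monomials of degree $q$ and the $\Phi_a$ are arbitrary smooth functions.

The linear problem on a fixed manifold was solved by Palais \cite{Palais}. Non-linear results are due to Kol\'a\v r--Michor--Slov\'ak (\cite{KMS}, Prop.~25.4), Freed--Hopkins (\cite{FH}, Thm.~8.1) and, most generally, Navarro--Sancho. The last authors obtain a polynomial when the $p_i$ are positive and $P$ is both local and regular (\cite{NS}, Thm.~2.3). They also show that both properties hold if $P$ is defined on all manifolds and commutes with all smooth maps (\cite{NS}, Sect.~3). There are later variants for holomorphic differential operators \cite{NNT} and for linear operators on contact manifolds \cite{Bernig}. Our first theorem removes regularity and positivity from the result of \cite{NS}; the other two remove locality and positivity.

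For non-local maps, the closest earlier work we know is that of \v Cap--Slov\'ak \cite{CS}. They describe, in terms of local operators, the separately continuous \emph{multilinear} operators on compactly supported sections of natural vector bundles that commute with Lie derivatives. Non-linear Lipschitz operators on $L^p$ spaces of functions and vector fields are treated in \cite{SMBO}. Our compact case is also related to the uniqueness theorems for helicity \cite{Kud,EPT}, whose plan we borrow at the end of the proof: identify the derivative of an invariant, then connect the level sets. Those theorems concern the smaller group of volume-preserving diffeomorphisms, and assume that the derivative has an integral kernel. In our setting the existence of the kernel is proved.

Apart from standard analysis and differential topology, we use only two facts from \cite{KMS,NS}, recalled in Section 1. The Appendix shows that none of the hypotheses in the three statements above can be deleted. In particular the circle is a true exception; we do not classify its non-local operators.

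\section{Preliminaries}

Manifolds are smooth, Hausdorff, second countable and without boundary. We fix $n\ge1$, $0\le q\le n$, and degrees $p_1=\dots=p_m=0$ and $1\le p_{m+1},\dots,p_k\le n$, where $0\le m\le k$.

\begin{notation}
We put $\cE(X)=\bigoplus_i\Omega^{p_i}(X)$. For $\omega\in\cE(X)$, let $f_\omega=(\omega_1,\dots,\omega_m)\colon X\to\RR^m$. Conversely, a map $X\to\RR^m$, for instance a constant, is regarded as an element of $\cE(X)$ whose components of positive degree vanish.

A family of forms or functions, parametrised by an open subset of a Euclidean space, is \emph{smooth} if it is jointly smooth in the point and the parameter. A map is \emph{regular} if it takes smooth families to smooth families.

A \emph{chart} is an open set identified with the whole of $\RR^n$. For $U\subseteq X$ open, $G(U)$ is the group of diffeomorphisms of $X$ joined to the identity by a smooth isotopy supported in a compact subset of $U$.

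We write $\Lambda^p$ and $S^p$ for the exterior and symmetric powers of $T_0^*\RR^n$, and $\tau_t(y)=ty$. We fix a smooth function $\chi\colon\RR^n\to[0,1]$ which is a non-increasing function of $|y|$, equals $1$ for $|y|\le1/2$, and has compact support in $|y|<1$. We put $\chi_{x,t}(y)=\chi((y-x)/t)$.
\end{notation}

\subsection{Polynomials and the linear group}

\begin{definition}
Let $\cB$ be the free graded-commutative real algebra on the variables $u_{m+1},\dots,u_k,v_1,\dots,v_k$, with $\deg u_i=p_i$ and $\deg v_i=p_i+1$. Let $\cA=C^\infty(\RR^m)\otimes\cB$. Each $\cB^q$ is finite-dimensional, and $\cA^q=C^\infty(\RR^m,\cB^q)$.

For $\bQ\in\cA^q$ and $\omega\in\cE(X)$, the $q$-form $\bQ[\omega]$ is obtained, at each point $x$, by substituting $\omega_i$ for $u_i$ and $\D\omega_i$ for $v_i$ in $\bQ(f_\omega(x))$.
\end{definition}

The next two statements adapt the algebraic part of \cite{NS}.

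\begin{lemma}\label{indep}
There are finitely many $\eta^j\in\cE(\RR^n)$ with $f_{\eta^j}(0)=0$, and linear maps $L_j\colon\Lambda^q\to\cB^q$, such that
$$\bQ(c)=\sum_jL_j\big(\bQ[c+\eta^j](0)\big)\qquad\text{for all }\bQ\in\cA^q,\ c\in\RR^m .$$
\end{lemma}

\begin{proof}
By linear algebra, it suffices to show that for each non-zero $\bQ\in\cB^q$ there is $\eta$ with $f_\eta(0)=0$ and $\bQ[\eta](0)\ne0$. The values $\eta_i(0)$, for $i>m$, and $\D\eta_i(0)$ can be prescribed freely. Rescaling them independently, we may assume that $\bQ$ is a monomial $\prod w^{a_w}$ in the generators $w$, with $a_w\le1$ when $\deg w$ is odd. Substitute for each $w$ a sum of $a_w$ forms $\D y_J$ with $|J|=\deg w$, so that the sets $J$ used form a partition of $\{1,\dots,q\}$. The result is $\pm\prod a_w!\,\D y_1\wedge\dots\wedge\D y_q$.
\end{proof}

We shall use the following two facts.
\begin{itemize}
\item[(H)] Let $F$ be a smooth function on a finite product of finite-dimensional vector spaces, such that $F(t^{a_1}e_1,t^{a_2}e_2,\dots)=t^qF(e_1,e_2,\dots)$ for all $t>0$, where all $a_i>0$. Then $F$ is a sum of polynomials of multidegrees $(d_i)$ with $\sum a_id_i=q$ (\cite{KMS}, Thm.~24.1).
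\item[(I)] A $Gl_n$-equivariant linear map from a subrepresentation of $\otimes^qT_0^*\RR^n$ to $\Lambda^q$ is a multiple of skew-symmetrisation (\cite{NS}, Cor.~1.3).
\end{itemize}

\begin{proposition}\label{algebra}
Let $A\colon\cE(\RR^n)\to\Lambda^q$ be regular and equivariant under the group $Gl_n^+$ of linear maps of positive determinant. Then $A(\eta)=\bQ[\eta](0)$ for a unique $\bQ\in\cA^q$.
\end{proposition}

\begin{proof}
Suppose that $\eta$ and $\eta'$ have the same $q$-jet at $0$. By Taylor's formula, $\tau_t^*(\eta'-\eta)=t^{q+1}\zeta_t$ for a smooth family $\zeta_t$. As $A(\tau_t^*\eta+s\zeta_t)$ is smooth in $(s,t)$, for small $t>0$ we have
$$t^q\big(A(\eta')-A(\eta)\big)=A(\tau_t^*\eta+t^{q+1}\zeta_t)-A(\tau_t^*\eta)=O(t^{q+1})\ .$$
Hence $A$ depends only on the $q$-jet.

Fix $c=f_\eta(0)$. Then $A$ is a smooth function of the remaining Taylor coefficients, which lie in the spaces $S^j\otimes\Lambda^{p_i}$ with $j+p_i>0$. By (H), it is a sum of polynomials given by linear maps
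$$\bigotimes_{i,j}S^{d_{ij}}(S^j\otimes\Lambda^{p_i})\longrightarrow\Lambda^q\ ,\qquad\sum d_{ij}(j+p_i)=q\ .$$
These are $Gl_n^+$-equivariant, hence $Gl_n$-equivariant by Zariski density. By (I) they are multiples of skew-symmetrisation. This operation vanishes if a factor with $j\ge2$ is present; otherwise it gives a multiple of an exterior product of the $\eta_i(0)$ and the $\D\eta_i(0)$. We obtain an element $\bQ(c)\in\cB^q$. Lemma \ref{indep} shows that it is unique and equal to $\sum L_j(A(c+\eta^j))$, which is smooth in $c$.
\end{proof}

\subsection{A regularity criterion for local operators}

Let $W,W'$ be finite-dimensional normed spaces. A map $P\colon C^\infty(\RR^n,W)\to C^\infty(\RR^n,W')$ is a \emph{local operator} if $P(s)(x)$ depends only on the germ of $s$ at $x$. Put $|s|_{r,x}=\max_{|\alpha|\le r}|\partial^\alpha s(x)|$. Taylor's formula gives
\begin{equation}\label{cut}
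|h|_{r,x}=0\quad\Longrightarrow\quad\|\chi_{x,t}h\|_{C^r}\to0\ \text{ as }t\to0^+ .
\end{equation}

\begin{definition}
A local operator $P$ is \textbf{locally bounded} if for all $s_0$, $x_0$ and $N$ there exist $r$, $\varepsilon>0$ and $K$ such that
\begin{equation}\label{bounded}
|x-x_0|<\varepsilon\ ,\quad|s-s_0|_{r,x}<\varepsilon\quad\Longrightarrow\quad|P(s)|_{N,x}\le K\ .
\end{equation}
\end{definition}

In the form used in \cite{NS}, the Peetre--Slov\'ak theorem \cite{Slovak,NS2} takes regularity as a hypothesis. The next result derives it from bounds. Its first step is a gluing argument of Peetre--Slov\'ak type. The second exploits the fact that the Cartan distribution on a jet space is bracket-generating, in the spirit of H\"ormander's hypoellipticity theorem.

\begin{theorem}\label{criterion}
Every locally bounded local operator is regular.
\end{theorem}

\begin{proof}
Fix $s_0$ and $x_0$. It suffices to find $r$ such that $P(s)(x)$ is a smooth function of $(x,j^r_xs)$ near $(x_0,j^r_{x_0}s_0)$. We may assume $s_0=0$, $x_0=0$ and $W'=\RR$. Take $r,\varepsilon,K$ as in (\ref{bounded}) for $N=1$.

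\smallskip
\emph{Step 1: finite order and continuity.} Let $|x|<\varepsilon$ and $|s|_{r,x}<\varepsilon$. Suppose that $t_\nu\to0^+$ and $\|\chi_{x,t_\nu}h_\nu\|_{C^r}\to0$. The function $s+\chi_{x,t_\nu}h_\nu$ equals $s+h_\nu$ near $x$, and equals $s$ near $x+t_\nu e_1$. For large $\nu$, (\ref{bounded}) applies to it along the segment joining these points. Therefore
$$|P(s+h_\nu)(x)-P(s)(x+t_\nu e_1)|\le Kt_\nu\ ,$$
and $P(s+h_\nu)(x)\to P(s)(x)$. By (\ref{cut}), $P(s)(x)$ depends only on $j_x^rs$. Moreover, for any sequence $h_\nu\to0$ in $C^\infty$ the hypothesis holds if $t_\nu\to0$ slowly enough. So $P(s)(x)$ is continuous in $s$.

\smallskip
\emph{Step 2: smoothness.} Let $V$ be the space of polynomial maps $\RR^n\to W$ of degree $\le r+1$, and put $F(x,a)=P(a)(x)$ for $a\in V$. Choose small open balls $B\subset\RR^n$ and $V_0\subset V$ about the origins, so that $|x|<\varepsilon$ and $|a|_{r,x}<\varepsilon$ on $B\times V_0$. By local boundedness and compactness, each $\partial_x^\alpha F$ is bounded on $B\times V_0$. Together with Step 1, this shows that $F$ is continuous there. For $\psi\in C_c^\infty(V_0)$ and $\xi\in V^*$, put
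$$H(x,\xi)=\int_V\psi(a)F(x,a)e^{-i\xi(a)}\,\D a\ .$$
Each $\partial_x^\alpha H$ is bounded on $B\times V^*$.

For $|\alpha|=r+1$ and $w$ in a fixed basis of $W$, let $a_{\alpha,w}(x)\in V$ be the polynomial $y\mapsto(y-x)^\alpha w$. By Step 1, the derivative of $F(x,\cdot)$ in the direction $a_{\alpha,w}(x)$ vanishes on $V_0$. Integrating by parts in these directions, we get for every $N$
\begin{equation}\label{decay}
\pi_\xi(x)^N|H(x,\xi)|\le K_N\ \text{ on }B\times V^*,\qquad\text{where }\ \pi_\xi(x)=\sum_{\alpha,w}\xi(a_{\alpha,w}(x))^2 .
\end{equation}
The polynomial $\pi_\xi$ has degree $\le2r+2$. It is non-zero for $\xi\ne0$, because the $x$-derivatives of the $a_{\alpha,w}(x)$ at $0$ span $V$.

Let $x$ range over a compact subset of $B$, let $|\xi|$ be large, and put $\delta=|\xi|^{-1/(2r+2)}$. Write $\|\cdot\|$ for the supremum norm on $|z|\le1$. The positive constants below do not depend on $x$ or $\xi$. By compactness and homogeneity, $\|\pi_\xi(x+\cdot)\|\ge c|\xi|^2$. Comparing coefficients, the polynomial $\pi(z)=\pi_\xi(x+\delta z)$ satisfies
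$$\|\pi\|\ge c'\delta^{2r+2}|\xi|^2=c'|\xi|\ .$$
Let $T$ be the Taylor polynomial of order $N-1$ of $z\mapsto H(x+\delta z,\xi)$ at $0$. The remainder is $O(\delta^N)$, so (\ref{decay}) gives $\|\pi^NT\|\le K_N'(1+\delta^N\|\pi\|^N)$. On the other hand $\|\pi^NT\|\ge c_N\|\pi\|^N\|T\|$. This follows by compactness, since the degrees are bounded and a product of non-zero polynomials is non-zero. Hence
$$|H(x,\xi)|=|T(0)|\le K_N''\big(|\xi|^{-N}+|\xi|^{-N/(2r+2)}\big)\ .$$

Thus, for $\varphi\in C_c^\infty(B)$, the Fourier transform of $\varphi(x)\psi(a)F(x,a)$ decays rapidly in $\xi$, uniformly in the variable dual to $x$. It also decays rapidly in the latter, uniformly in $\xi$, because the $\partial_x^\alpha H$ are bounded. So $F$ is smooth on $B\times V_0$. Finally, for $(x,j^r_xs)$ near the origin, Step 1 gives $P(s)(x)=F(x,a)$, where $a$ is the Taylor polynomial of order $r$ of $s$ at $x$.
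\end{proof}

\section{Main result: local version}

Suppose that $W$ and $W'$ carry real diagonalisable endomorphisms $\Delta$ and $\Delta'$. For $t>0$, let homotheties act on $C^\infty(\RR^n,W)$ by $(\tau_t^*s)(y)=t^\Delta s(ty)$, and similarly for $W'$. For $p$-forms, $\Delta=p$.

\begin{proposition}\label{automatic}
If the eigenvalues of $\Delta$ are non-negative, every local operator $P\colon C^\infty(\RR^n,W)\to C^\infty(\RR^n,W')$ commuting with translations and with the $\tau_t^*$, $t>0$, is regular.
\end{proposition}

\begin{proof}
We first claim that for each constant $c\in W$ and each $N$ there are $r,\varepsilon,K$ such that
\begin{equation}\label{atconstant}
|s-c|_{r,0}<\varepsilon\quad\Longrightarrow\quad|P(s)|_{N,0}\le K\ .
\end{equation}
Suppose not. Choose disjoint balls with centres $x_\nu\to0$ and radii $\rho_\nu\to0$. By translation invariance, for any $\varepsilon_\nu>0$ there is $s_\nu$ with $|s_\nu-c|_{\nu,x_\nu}<\varepsilon_\nu$ and $|P(s_\nu)|_{N,x_\nu}>\nu$. Let $T_\nu$ be the Taylor polynomial of order $\nu$ of $s_\nu-c$ at $x_\nu$, and put
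$$h_\nu=\chi_{x_\nu,\rho_\nu}T_\nu+\chi_{x_\nu,t_\nu}(s_\nu-c-T_\nu)\ .$$
Choosing first $\varepsilon_\nu$ and then $t_\nu<\rho_\nu$ small, (\ref{cut}) lets us arrange $\|h_\nu\|_{C^\nu}\le2^{-\nu}$. Then $s=c+\sum h_\nu$ is smooth and equals $s_\nu$ near $x_\nu$. So $|P(s)|_{N,x_\nu}>\nu$ for all $\nu$, which contradicts the smoothness of $P(s)$ at $0$.

We now check (\ref{bounded}) for any $s_0$, and we may take $x_0=0$. Let $c$ be the component of $s_0(0)$ in the eigenspace $\ker\Delta$. The hypothesis on $\Delta$ gives $\tau_t^*s_0\to c$ in $C^\infty$ as $t\to0^+$. Take $r,\varepsilon,K$ from (\ref{atconstant}), and fix $t>0$ with $|\tau_t^*s_0-c|_{r,0}<\varepsilon$. If $|x|$ and $|s-s_0|_{r,x}$ are small, the function $s^x=s(x+\cdot)$ also satisfies $|\tau_t^*s^x-c|_{r,0}<\varepsilon$. Hence $|\tau_t^*P(s^x)|_{N,0}\le K$. As $t$ is fixed, this bounds $|P(s^x)|_{N,0}=|P(s)|_{N,x}$. Theorem \ref{criterion} now applies.
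\end{proof}

Besides differential forms, the proposition covers all tensor-valued natural operators whose arguments are tensor fields with at least as many covariant as contravariant indices.

\begin{theorem}\label{local}
Let $X$ be a connected $n$-manifold, and let $P\colon\cE(X)\to\Omega^q(X)$ be a local map commuting with $G(X)$. There is a unique $\bP\in\cA^q$ such that
$$P(\omega)=\bP[\omega]\qquad\text{for all }\omega\in\cE(X)\ .$$
\end{theorem}

\begin{proof}
On a chart, $P$ induces a local operator $\cE(\RR^n)\to\Omega^q(\RR^n)$, since every germ extends to $X$. An orientation-preserving affine map agrees, on any given compact set, with an element of $G(\RR^n)$. So the induced operator commutes with all such maps. It is regular by Proposition \ref{automatic}. By Proposition \ref{algebra}, it is given at the origin by some $\bP\in\cA^q$, and hence everywhere by translation. Overlapping charts give the same $\bP$ by Lemma \ref{indep}, and $X$ is connected.
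\end{proof}

Theorems 2.3 and 3.3 of \cite{NS} can now be strengthened as follows. Here $\Man_n$ is the category of $n$-manifolds and local diffeomorphisms.

\begin{corollary}\label{functor}
Each of the following is given by a unique $\bP\in\cA^q$:
\begin{enumerate}
\item[(a)] a morphism of set-valued functors $\Omega^{p_1}\oplus\dots\oplus\Omega^{p_k}\to\Omega^q$ over $\Man_n$;
\item[(b)] a map $\cE(X)\to\Omega^q(X)$, on a single connected $n$-manifold $X$, that commutes with all smooth maps $X\to X$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the morphism is local and is determined by its restriction to $\RR^n$. In (b), suppose that $\omega=\omega'$ on a neighbourhood $U$ of $x$. Choose a smooth map $\phi\colon X\to U$ that is the identity near $x$. Then $\phi^*\omega=\phi^*\omega'$, so the values of the map on $\omega$ and $\omega'$ agree at $x$. In both cases Theorem \ref{local} applies.
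\end{proof}

In the same way, Kol\'a\v r's characterisation of Chern--Weil forms \cite{Kolar} holds in a fixed dimension without regularity. The deduction is that of the Appendix of \cite{NS}.

\begin{corollary}
Let $H$ be a Lie group. To each principal $H$-bundle with connection over an $n$-manifold assign a $q$-form on the base, compatibly with isomorphisms and with pull-back by local diffeomorphisms. Then this form is zero if $q$ is odd, and is the Chern--Weil form of an invariant polynomial if $q$ is even.
\end{corollary}

\begin{proof}
On a trivial bundle, a connection is a Lie algebra valued $1$-form $a$. By Corollary \ref{functor}, the assigned form is a polynomial in the components of $a$ and $\D a$, or equivalently of $a$ and its curvature. A gauge transformation equal to $1$ at $x$ can make $a(x)=0$ without changing the curvature at $x$. So the form is a polynomial in the curvature alone. Constant gauge transformations and Lemma \ref{indep} show that this polynomial is invariant.
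\end{proof}

\section{Main result: global version}

We no longer assume locality. Fix smooth functions $b_1,b_2,\dots$ on $\RR$, with disjoint compact supports in $(0,\infty)$, such that $b_\nu(1/\nu)=1$.

\subsection{Non-compact manifolds}

Spaces of forms carry the topology of $C^\infty$ convergence on compact sets.

\begin{theorem}\label{open}
Let $X$ be a connected, non-compact $n$-manifold, and let $P\colon\cE(X)\to\Omega^q(X)$ commute with $G(X)$. If $P$ is continuous, or regular, there is a unique $\bP\in\cA^q$ with $P(\omega)=\bP[\omega]$ for all $\omega$.
\end{theorem}

\begin{proof}
We only use the following property:
\begin{itemize}
\item[$(*)$] if, on each compact set, $\omega^\nu=\omega$ for all large $\nu$, then $P(\omega^\nu)\to P(\omega)$ pointwise.
\end{itemize}
It is clear for continuous $P$. For regular $P$, it follows by considering the smooth family $\omega+\sum b_\nu(t)(\omega^\nu-\omega)$.

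Let $x\ne y$ be points of $X$. There is a proper embedding of the tube $[0,\infty)\times\{z\in\RR^{n-1}:|z|\le1\}$ into $X$ that misses $x$ and sends $(3,0)$ to $y$. This is clear for $X=\RR$. For $n\ge2$, thicken a properly embedded ray, and use that diffeomorphisms act transitively on pairs of distinct points.

Let $\beta\colon[0,\infty)\to[0,2)$ be a diffeomorphism equal to the identity on $[0,1]$. Let $\beta_\nu$ be a diffeomorphism of $[0,\infty)$ equal to $\beta$ on $[0,\nu]$ and to the identity outside a compact set. Put $\rho(z)=\chi(0,z)$, and define
$$\phi(s,z)=\big((1-\rho(z))s+\rho(z)\beta(s),\,z\big)$$
on the tube, and $\phi=\mathrm{id}$ elsewhere. Define $g_\nu\in G(X)$ in the same way, using $\beta_\nu$. The $g_\nu$ are the identity near $x$, and on each compact set they agree with $\phi$ for large $\nu$. By $(*)$,
$$P(\phi^*\omega)(x)=\lim P(g_\nu^*\omega)(x)=P(\omega)(x)\qquad\text{for all }\omega\ .$$

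The image of $\phi$ misses the neighbourhood $\{s>2,\ |z|<1/2\}$ of $y$. Hence $P(\omega+h)(x)=P(\omega)(x)$ for all $\omega$ and all $h$ supported in that neighbourhood. By a partition of unity, the same holds for every $h$ with compact support in $X\setminus\{x\}$. By $(*)$, it holds for every $h$ vanishing near $x$. So $P$ is local, and Theorem \ref{local} applies.
\end{proof}

\subsection{Compact manifolds: the symbol of an operator}

For the rest of this section, $X$ is compact and connected, and $n\ge2$.

\begin{definition}
Let $U\subseteq X$ be open. An \textbf{operator of degree $q$ on $U$} is a regular map $P\colon\cE(X)\to\Omega^q(U)$ commuting with $G(U)$. An \textbf{invariant on $U$} is a regular, $G(U)$-invariant function $I\colon\cE(X)\to\RR$.
\end{definition}

Our main tool is the following family of maps. For $x$ in a chart $\RR^n\subseteq U$ and $t\in\RR$, put
$$\phi_{x,t}(y)=y+(t-1)\,\chi_{x,4}(y)\,(y-x)\ ,$$
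extended to $X$ by the identity. It is smooth in $(x,t,y)$, and belongs to $G(U)$ for $0<t\le1$. On $|y-x|\le2$ it is the homothety of centre $x$ and ratio $t$; thus $\phi_{x,0}$ collapses this ball to a point. We write $\phi_t=\phi_{0,t}$ and, for $c\in\RR^m$,
$$R_c\omega=\phi_0^*\omega+\chi\cdot(c-f_\omega(0))\ .$$
Note that $R_c\omega$ equals the constant $c$ on $|y|\le1/2$.

A smooth family $\gamma_t\in\cE(X)$, defined for $t$ near $0$, is \emph{adapted} to $\eta\in\cE(\RR^n)$ if $\gamma_t=\tau_t^*\eta$ on a neighbourhood of the origin that is independent of $t$.

\begin{lemma}\label{leading}
Let $P$ be an operator of degree $q$ on $U$. For every family $\gamma_t$ adapted to $\eta$,
$$P(\gamma_t)(0)=t^qA(\gamma_0,\eta)+O(t^{q+1})\ ,$$
where $A(\gamma_0,\eta)$ depends only on $\gamma_0$ and $\eta$. Moreover, $A(\gamma_0,g^*\eta)=g^*A(\gamma_0,\eta)$ for $g\in Gl_n^+$.
\end{lemma}

\begin{proof}
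Suppose that $P(\gamma_t)(0)=O(t^e)$ for all $\eta$ and all adapted families; this is true for $e=0$. Let $A_e$ be the Taylor coefficient of $t^e$.

Let $\gamma_t,\gamma_t'$ be adapted to $\eta$, with $\gamma_0=\gamma'_0$. For each $s$, the family $t\mapsto\gamma_t+\gamma_s'-\gamma_s$ is also adapted to $\eta$. Hence $P(\gamma_t+\gamma'_s-\gamma_s)(0)=t^ea(t,s)$ with $a$ smooth. Setting $s=0$ and $s=t$ shows that both families have coefficient $a(0,0)$. So $A_e=A_e(\gamma_0,\eta)$.

Given $g\in Gl_n^+$, choose $\tilde g\in G(U)$ equal to $g$ near $0$ and supported in a ball on which $\gamma_0$ is the constant $f_\eta(0)$. The family $\tilde g^*\gamma_t$ is adapted to $g^*\eta$ and starts at $\gamma_0$. Therefore $A_e(\gamma_0,g^*\eta)=g^*A_e(\gamma_0,\eta)$.

In particular $A_e(\gamma_0,\tau_2^*\eta)=2^qA_e(\gamma_0,\eta)$. But $\gamma_{2t}$ is adapted to $\tau_2^*\eta$, so also $A_e(\gamma_0,\tau_2^*\eta)=2^eA_e(\gamma_0,\eta)$. If $e<q$, it follows that $A_e=0$, and we may replace $e$ by $e+1$. We continue until $e=q$.
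\end{proof}

\begin{proposition}\label{symbol}
Let $P$ be an operator of degree $q$ on $U$. For $\omega\in\cE(X)$ and $x\in U$ there is a unique $\bP_{\omega,x}\in\cA^q$ such that, in any chart around $x$ and for any $\eta$ defined near $x$,
\begin{equation}\label{limit}
\lim_{t\to0^+}P\big(\omega+\chi_{x,t}(\eta-\omega)\big)(x)=\bP_{\omega,x}[\eta](x)\ .
\end{equation}
If $\omega$ varies in a smooth family, $\bP_{\omega,x}(c)$ is jointly smooth in the parameter, $x$ and $c$. For $g\in G(U)$ we have $\bP_{g^*\omega,x}=\bP_{\omega,g(x)}$.
\end{proposition}

\begin{proof}
Fix a chart; we may take $\eta\in\cE(\RR^n)$. Consider the smooth family
$$\gamma_t=\phi_{x,t}^*\omega+\chi_{x,1}\,\phi_{x,t}^*(\eta-\omega)\ .$$
For $0<t\le1$ it equals $\phi_{x,t}^*(\omega+\chi_{x,t}(\eta-\omega))$. So the expression under the limit in (\ref{limit}) is $t^{-q}P(\gamma_t)(x)$.

Take $x$ as the origin. Then $\gamma_t$ is adapted to $\eta$, and $\gamma_0=R_c\omega$ with $c=f_\eta(0)$. By Lemma \ref{leading} the limit exists, and equals
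\begin{equation}\label{formula}
\frac1{q!}\,\partial_t^q\big|_{t=0}P(\gamma_t)(x)=A(R_c\omega,\eta)\ .
\end{equation}
The left side is regular in $(\omega,x,\eta)$, and the right side is $Gl_n^+$-equivariant in $\eta$. Proposition \ref{algebra} provides $\bP_{\omega,x}$, and Lemma \ref{indep} gives its smoothness.

Let $\kappa(y)$ be other coordinates centred at $x=0$. Composing $\kappa$ with an orthogonal map or a homothety does not change the corresponding limit. So we may assume that $S=\kappa'(0)$ is symmetric, with eigenvalues $>2$. That limit is $\lim t^{-q}P(\gamma_t')(0)$, where
$$\gamma'_t=\phi_t^*\omega+\chi\big(\kappa(ty)/t\big)\,\tau_t^*(\eta-\omega)\ ,$$
the cut-off being extended by zero outside the unit ball. This family is smooth across $t=0$ and adapted to $\eta$, and $\gamma_0'=\phi_0^*\omega+(\chi\circ S)(c-f_\omega(0))$. Choose $g\in G(\{|y|<2\})$ equal to $S^{-1}$ on the unit ball. Then $g^*\gamma_0'=\gamma_0$, and $g^*\gamma_t'$ is adapted to $(S^{-1})^*\eta$. Hence
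$$(S^{-1})^*A(\gamma_0',\eta)=A\big(\gamma_0,(S^{-1})^*\eta\big)=(S^{-1})^*A(\gamma_0,\eta)\ .$$
So the limit does not depend on the chart. Transporting a chart by an element of $G(U)$ gives the last assertion.
\end{proof}

We call $\bP_{\omega,x}$ the \textbf{symbol} of $P$. By (\ref{limit}), symbols are compatible with restriction to open subsets, with sums, and with exterior products of total degree $\le n$. The symbol of $\omega\mapsto\bQ[\omega]$ is $\bQ$. Taking $\eta=\omega$, we find
\begin{equation}\label{recover}
P(\omega)(x)=\bP_{\omega,x}[\omega](x)\ .
\end{equation}
The coordinates of $\bP_{\omega,x}(f_\omega(x))$ in a basis of $\cB^q$ define operators of degree $0$ on $U$. So do those of $\bP_{\omega,x}(c)$, for fixed $c$.

Our next aim is to show that the symbol does not depend on $x$. We need two lemmas about invariants. Write $DI_\omega(h)=\frac{\D}{\D s}\big|_{s=0}I(\omega+sh)$; this is linear in $h$ and regular in $(\omega,h)$.

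\begin{lemma}\label{kernel}
Let $I$ be an invariant on an oriented open set $U$. There are unique operators $E_i$ of degree $n-p_i$ on $U$ such that
$$DI_\omega(h)=\sum_i\int_Uh_i\wedge E_i(\omega)$$
for all $h\in\cE(X)$ with compact support in $U$.
\end{lemma}

\begin{proof}
The functional $DI_\omega$ is continuous. Otherwise we could choose $h^\nu$ with $DI_\omega(h^\nu)=1$ and with $C^\nu$-norms so small that $\sum b_\nu(t)h^\nu$ is a smooth family. On this family $DI_\omega$ would be discontinuous at $t=0$.

Work in a chart, and fix $i$ and a multi-index $J$ of length $p_i$. Let $T$ be the distribution $T(a)=DI_\omega(a\,\D y_J)$, where $a\,\D y_J$ is placed in the $i$-th component. Invariance under $\phi_{x,t}$ gives, for $0<t\le1$,
$$T(\chi_{x,t})=t^{p_i}DI_{\phi_{x,t}^*\omega}(\chi_{x,1}\,\D y_J)=:F(\omega,x,t)\ .$$
The function $F$ is defined for all real $t$, and is regular in $(\omega,x,t)$. For a test function $a$, the functions $t^{-n}\int a(x)\chi_{x,t}\,\D x$ converge, as test functions, to $a\int\chi$. Hence
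$$T(a)\int\chi=\lim_{t\to0^+}t^{-n}\!\int a(x)F(\omega,x,t)\,\D x=\frac1{n!}\int a(x)\,\partial_t^nF(\omega,x,0)\,\D x\ .$$
The second equality holds because the limit exists and the integral is smooth in $t$. So $T$ is a smooth function, depending regularly on $\omega$.

This defines $E_i(\omega)$ on each chart. By uniqueness, these forms glue, and $E_i$ commutes with $G(U)$.
\end{proof}

Call an element of $\cE(X)$ \emph{radial} on an open subset of a chart if, on that subset, its components of positive degree vanish and the others are functions of $|y|$.

\begin{lemma}\label{radial}
Let $I$ be an invariant on an open subset $U$ of a chart. Let $h$ have compact support in $U$, and suppose that $h$ and $\omega$ are radial near $\supp h$. Then $I(\omega+h)=I(\omega)$.

If $U$ is the whole chart, then $I(R_c\omega)=I(\omega)$ for all $\omega$ and $c$.
\end{lemma}

\begin{proof}
At each point of $\supp h$, the differentials of the functions in $\omega+sh$ span at most a line. As $n\ge2$, every polynomial of degree $n$ vanishes on $\omega+sh$ at such a point. By (\ref{recover}), so does $E_i(\omega+sh)$ for $i\le m$. Thus $\frac{\D}{\D s}I(\omega+sh)=0$.

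For the second assertion, $I(R_c\omega)=I(\phi_0^*\omega)=\lim_{t\to0^+}I(\phi_t^*\omega)=I(\omega)$.
\end{proof}

\begin{proposition}\label{constant}
The symbol $\bP_{\omega,x}$ of an operator on $U$ is locally constant in $x$.
\end{proposition}

\begin{proof}
Let $C$ be any operator of degree $0$ on $U$. Applying (\ref{recover}) to $\omega\mapsto\D(C(\omega))$, we find operators $C_i$ of degree $0$ such that
$$\D(C(\omega))=\sum_{i\le m}C_i(\omega)\,\D\omega_i+\sum_{p_j=1}C_j(\omega)\,\omega_j\ .$$
Differentiating again,
$$0=\sum_{i\le m}\D(C_i(\omega))\wedge\D\omega_i+\sum_{p_j=1}\D(C_j(\omega))\wedge\omega_j+\sum_{p_j=1}C_j(\omega)\,\D\omega_j\ .$$
As $n\ge2$, we may take symbols in $\cA^2$. The first two sums give sums of products of elements of degree $1$, which do not involve the generators $v_j$ of degree $2$. So the symbol of $C_j$ vanishes when $p_j=1$, and $C_j=0$. Therefore
\begin{equation}\label{dC}
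\D(C(\omega))=\sum_{i\le m}C_i(\omega)\,\D\omega_i\ .
\end{equation}

Now fix $c\in\RR^m$, and let $C(\omega)(x)$ be a coordinate of $\bP_{\omega,x}(c)$. If $m=0$, (\ref{dC}) ends the proof. Otherwise we must show that $C_i(\omega)$ vanishes at the origin of any chart, for $i\le m$. We have $C_i(\phi_t^*\omega)(0)=C_i(\omega)(0)$ for $0<t\le1$, hence also for $t=0$. So we may assume that $\omega$ equals a constant in $\RR^m$ on $|y|\le2$. Put $\zeta_s=\omega+s\chi e_i$, where $e_i$ is the $i$-th basis vector of $\RR^m$.

We claim that $C(\zeta_s)(0)$ is independent of $s$. Let $\eta\in\cE(\RR^n)$ satisfy $f_\eta(0)=c$, and put
$$I(\gamma)=\frac1{q!}\,\partial_t^q\big|_{t=0}P\big(\gamma+\chi_{0,1/4}\,(\tau_t^*\eta-c)\big)(0)\ .$$
The components of $I$ are invariants on the subset $|y|>1/4$ of the chart. By Lemma \ref{leading} and (\ref{formula}), $I(R_c\zeta_s)=\bP_{\zeta_s,0}[\eta](0)$. Moreover,
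$$R_c\zeta_s=R_c\omega+s\,(\chi\circ\phi_0-\chi)\,e_i\ .$$
The last term is radial and vanishes for $|y|\le1/2$. Its support is a compact subset of the ball $\phi_0^{-1}(\{|y|<1\})$, on which $R_c\omega$ is radial. By Lemma \ref{radial}, $I(R_c\zeta_s)$ is independent of $s$, and the claim follows from Lemma \ref{indep}.

Let $|y_1|=1$. The function $\gamma\mapsto C(\gamma)(y_1)$ is an invariant on $|y|<1$, so $C(\zeta_s)(y_1)$ is also independent of $s$, by Lemma \ref{radial}. Integrating (\ref{dC}) along a radius,
$$C(\zeta_s)(0)-C(\zeta_s)(y_1)=s\int_{y_1}^0C_i(\zeta_s)\,\D\chi\ .$$
Both sides are independent of $s$, hence zero. Dividing by $s$ and letting $s\to0$, we get $\int_{y_1}^0C_i(\omega)\,\D\chi=0$. But $C_i(\omega)$ is constant on $|y|<2$, by (\ref{dC}) applied to the operator $C_i$. So $C_i(\omega)(0)=0$.
\end{proof}

\subsection{Compact manifolds: the classification}

\begin{definition}
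If $X$ is orientable, fix an orientation, and let $\per\omega$ be the linear form
$$\per\omega\colon\cA^n\longrightarrow\RR\quad,\quad\bQ\longmapsto\int_X\bQ[\omega]\ .$$
If $X$ is not orientable, put $\per\omega=0$. Let $\cS=\{\per\omega:\omega\in\cE(X)\}$.
\end{definition}

If $\omega$ and $\omega'$ have disjoint supports, then $\per{\omega+\omega'}=\per\omega+\per{\omega'}$.

\begin{lemma}\label{realise}
The set $\cS$ is an additive group. Given a non-empty open set $B\subseteq X$, each element of $\cS$ equals $\per\beta$ for some $\beta$ with compact support in $B$.
\end{lemma}

\begin{proof}
Assume that $X$ is oriented. If $\eta$ has compact support in a chart, we can transplant it to any ball, preserving or reversing the orientation, and so realise $\pm\per\eta$. Using disjoint balls in $B$, we can realise any finite sum of such terms. It remains to write each $\per\omega$ as such a sum.

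Let $\rho_1,\rho_2,\dots$ be a finite partition of unity, with supports in charts. Let $\theta_j$ have compact support in the $j$-th chart and equal $1$ near $\supp\rho_j$. Put $\sigma_j=\rho_1+\dots+\rho_j$ and $\sigma_0=0$. Then
$$\bQ[\sigma_j\omega]-\bQ[\sigma_{j-1}\omega]=\bQ[\theta_j\sigma_j\omega]-\bQ[\theta_j\sigma_{j-1}\omega]\ ,$$
because both sides agree near $\supp\rho_j$ and vanish off it. Summing, $\per\omega=\sum_j\big(\per{\theta_j\sigma_j\omega}-\per{\theta_j\sigma_{j-1}\omega}\big)$.
\end{proof}

\begin{proposition}\label{invariants}
Let $I$ be an invariant on $X$. If $\per\omega=\per{\omega'}$, then $I(\omega)=I(\omega')$.
\end{proposition}

\begin{proof}
On each oriented chart we have the operators $E_i$ of Lemma \ref{kernel}, which change sign with the orientation. For fixed $\omega$, Proposition \ref{constant} shows that their symbols define a locally constant function on the orientation cover of $X$, odd under the deck transformation. If $X$ is not orientable, this function is zero. Then $DI=0$ by (\ref{recover}), and $I$ is constant.

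If $X$ is oriented, we obtain elements $\bE_{i,\omega}\in\cA^{n-p_i}$ such that
$$DI_\omega(h)=\sum_i\int_Xh_i\wedge\bE_{i,\omega}[\omega]\ .$$
This implies a cancellation rule:
\begin{equation}\label{cancel}
\per\beta=0\ ,\quad\supp\beta\cap\supp\gamma=\emptyset\quad\Longrightarrow\quad I(\gamma+\beta)=I(\gamma)\ .
\end{equation}
Indeed, $\frac{\D}{\D s}I(\gamma+s\beta)=\sum_i\int_X\beta_i\wedge\bE_{i,\gamma+s\beta}[s\beta]$. For each fixed $s$ this is $\int_X\bQ[\beta]$ for some $\bQ\in\cA^n$, so it vanishes.

Now let $\per\omega=\per{\omega'}$, and fix a chart. By Lemma \ref{radial}, $R_0$ changes neither $I$ nor the integrals, which are themselves invariants. So we may assume that $\omega$ and $\omega'$ vanish on a common ball. By Lemma \ref{realise}, there are $\alpha$ and $\beta$, with disjoint compact supports in that ball, such that $\per\beta=-\per\alpha=\per\omega$. Using (\ref{cancel}) twice,
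$$I(\omega)=I(\omega+\alpha+\beta)=I(\beta)\ .$$
In the same way, $I(\omega')=I(\beta)$.
\end{proof}

\begin{theorem}\label{compact}
Let $X$ be a compact connected manifold of dimension $n\ge2$. The regular maps $P\colon\cE(X)\to\Omega^q(X)$ commuting with $G(X)$ are exactly the maps
$$P(\omega)=\bP_{\per\omega}[\omega]\ ,$$
where $(\bP_\iota)_{\iota\in\cS}$ is a family in $\cA^q$ such that $\omega\mapsto\bP_{\per\omega}$ is regular. The family is determined by $P$. In particular, if $X$ is not orientable, $P$ is a polynomial.
\end{theorem}

\begin{proof}
Such a family clearly defines an operator on $X$. Conversely, let $P$ be an operator on $X$. By Proposition \ref{constant}, its symbol does not depend on $x$. By Proposition \ref{symbol}, the coordinates of the symbol at each $c\in\RR^m$ are then invariants on $X$. By Proposition \ref{invariants} they depend only on $\per\omega$, and (\ref{recover}) is the required formula.

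For uniqueness, fix $\iota\in\cS$. By Lemma \ref{realise}, every germ at a point is the germ of some $\omega$ with $\per\omega=\iota$: extend it with small support, and correct the integrals elsewhere. By Lemma \ref{indep}, $P$ determines $\bP_\iota$.
\end{proof}

When all the degrees are positive, the answer is finite-dimensional. In this case $\cA=\cB$, and it carries the differential defined by $\D u_i=v_i$, $\D v_i=0$.

\begin{theorem}\label{positive}
Let $X$ be compact, connected and oriented, of dimension $n\ge2$, and let $p_1,\dots,p_k>0$. Let $\bQ_1,\dots,\bQ_\ell$ represent a basis of $\cB^n/\D\cB^{n-1}$, and let $(\bM_a)$ be a basis of $\cB^q$. The regular maps $P\colon\cE(X)\to\Omega^q(X)$ commuting with $G(X)$ are exactly the maps
$$P(\omega)=\sum_a\Phi_a\Big(\int_X\bQ_1[\omega],\dots,\int_X\bQ_\ell[\omega]\Big)\,\bM_a[\omega]\ ,\qquad\Phi_a\in C^\infty(\RR^\ell)\ .$$
The functions $\Phi_a$ are determined by $P$.
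\end{theorem}

\begin{proof}
By Stokes' theorem, we may identify $\per\omega$ with $(\int_X\bQ_j[\omega])_j\in\RR^\ell$. In view of Theorem \ref{compact}, we must show that $\cS=\RR^\ell$ and that $\bP_\iota$ is smooth in $\iota$.

Let $\bQ\in\cB^n\setminus\D\cB^{n-1}$. Then $\D\bQ\ne0$. Indeed, if $\partial$ is the odd derivation with $\partial v_i=u_i$ and $\partial u_i=0$, then $\D\partial+\partial\D$ multiplies each monomial by its number of factors; so closed elements of positive degree are exact. By Lemma \ref{indep} in dimension $n+1$, there is a compactly supported $\eta\in\cE(\RR^{n+1})$ with $\D\bQ[\eta](0)\ne0$. By Stokes' theorem, for small $t>0$ the integrals of $\bQ[\eta]$ over $\RR^n\times0$ and over the graph of $t\chi_{0,t}$ are different. Hence $\int\bQ[\,\cdot\,]$ is not constant on the compactly supported elements of $\cE(\RR^n)$.

It follows that the vectors $\frac{\D}{\D s}\big|_{s=0}\per{\eta+sh}$, with $\eta$ and $h$ compactly supported in a chart, span $\RR^\ell$. Transplant $\ell$ pairs $(\eta,h)$ giving a basis into disjoint small balls. We obtain a smooth family $\zeta_s$, $s\in\RR^\ell$, vanishing on a fixed ball $B$, such that $s\mapsto\per{\zeta_s}$ is a local diffeomorphism at $0$. So the group $\cS$ has non-empty interior, and $\cS=\RR^\ell$.

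Given $\iota\in\RR^\ell$, choose $\beta$ supported in $B$ with $\per{\beta+\zeta_0}=\iota$. Then $s\mapsto\per{\beta+\zeta_s}$ is a local parametrisation of $\RR^\ell$ near $\iota$, and $\bP_{\per{\beta+\zeta_s}}$ is smooth in $s$.
\end{proof}

A special case is the following non-linear, non-local form of Palais' characterisation of the exterior differential.

\begin{corollary}
Let $X$ be any connected $n$-manifold, let $0<p<n$, and let $P\colon\Omega^p(X)\to\Omega^{p+1}(X)$ be regular and commute with $G(X)$. Then $P(\omega)=\lambda\,\D\omega$ with $\lambda$ constant, except in two cases, in both of which $X$ is compact and orientable:
\begin{itemize}
\item[--] if $p$ is even and $n=sp$, then $\lambda$ is a smooth function of $\int_X\omega^s$;
\item[--] if $p$ is odd and $n=p+s(p+1)$, then $\lambda$ is a smooth function of $\int_X\omega\wedge(\D\omega)^s$.
\end{itemize}
\end{corollary}

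\begin{proof}
Here $\cB^{p+1}=\RR v$. The non-exact monomials of positive degree are the $u^s$ if $p$ is even, and the $uv^s$ if $p$ is odd. Apply Theorems \ref{open}, \ref{compact} and \ref{positive}.
\end{proof}

\section{Appendix: necessity of the hypotheses}

\begin{example}[Equivariance alone is not enough]
Let $p<n$. For a $p$-form $\omega$, put $P(\omega)=\omega$ if $\omega$ is closed, and $P(\omega)=0$ otherwise. This map commutes with all diffeomorphisms but is not regular. So it does not satisfy the conclusion of any of Theorems \ref{local}, \ref{open} and \ref{compact}.
\end{example}

\begin{example}[Continuity is not enough on a compact manifold]
On $\Omega^n(X)$, the function $\omega\mapsto\int_X|\omega|$ is continuous and invariant under all diffeomorphisms. It is not a function of $\per\omega$.
\end{example}

\begin{example}[The circle]
For $x,y,z\in S^1$ distinct, let $\epsilon(x,y,z)=\pm1$ according to their cyclic order. For three $1$-forms, the iterated integral (in the sense of K.-T. Chen)
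$$I(\omega_1,\omega_2,\omega_3)=\int_{(S^1)^3}\epsilon(x,y,z)\,\omega_1(x)\,\omega_2(y)\,\omega_3(z)$$
is regular and $G(S^1)$-invariant. Take the $\omega_i$ of integral $1$ and supported in disjoint arcs. Then $I=\pm1$ according to the cyclic order of the arcs, whereas $\per\omega$ is the same in both cases. So Theorem \ref{compact} fails for $n=1$.
\end{example}

\begin{example}[Natural operators need not be regular]
Define $F\colon\RR^n\times\RR\to\RR$ by $F(y,z)=\chi(y/z^2)$ for $z\ne0$, and $F(y,0)=0$. It is smooth away from the origin. Let $\theta\in C^\infty(\RR)$ vanish near $0$, with $\theta(1)=1$. For vector fields $\xi_1,\dots,\xi_n$ and functions $f=(f_1,\dots,f_n)$, $g$ on an $n$-manifold, put
$$P(\xi,f,g)=\theta\big(\det(\xi_if_j)\big)\,F(f,g)\ .$$
This function is smooth. Indeed, only the points where $f=0$, $g=0$ and the determinant is non-zero need checking. Near such a point $f$ is a coordinate system, so $|g|\le K|f|$, and $F(f,g)$ vanishes on a neighbourhood of the point.

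Thus $P$ is a morphism of functors over $\Man_n$. On $\RR^n$, take $\xi_i=\partial/\partial y_i$, $f_i=y_i$ and the constant function $g=t$. The value of $P$ at the origin is $1$ for $t\ne0$, and $0$ for $t=0$. So $P$ is not regular, and the condition on $\Delta$ in Proposition \ref{automatic} cannot be omitted.
\end{example}

\end{document}
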